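\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.25in]{geometry}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\SL}{{\mathrm{SL}}}
\newcommand{\RS}{{\mathrm{RS}}}
\newcommand{\rmd}{{\mathrm{d}}}
\newcommand{\idty}{{\mathbf{I}}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\bC}{{\mathbf C}}
\newcommand{\bD}{{\mathbf D}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bJ}{{\mathbf J}}
\newcommand{\bK}{{\mathbf K}}
\newcommand{\bM}{{\mathbf M}}
\newcommand{\bR}{{\mathbf R}}
\newcommand{\bX}{{\mathbf X}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
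\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Bethe--Sommerfeld Property for Quasicrystals]{The Bethe--Sommerfeld Property\\ for Separable Continuum Quasicrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Schr\"odinger operators in $\R^d$, $d\ge 2$, whose potential is a sum of $d$ one-dimensional potentials, each obtained by arranging two potential pieces along an aperiodically ordered sequence. We ask whether the spectrum contains a half-line, as it does for a crystal. For Sturmian sequences, and in particular for the Fibonacci sequence, we show that it does, for arbitrary pieces and with a threshold that does not depend on the frequencies. For a two-letter coding of the Rudin--Shapiro sequence, we show that whenever the one-dimensional potentials are aperiodic, the whole spectrum is a Cantor set of zero packing dimension, in every dimension and at every nonzero coupling. In particular, a linearly repetitive potential need not have the Bethe--Sommerfeld property.
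\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main Goals}
In dimension $d\ge2$, the spectrum of a Schr\"odinger operator with a smooth periodic potential contains a half-line. This was conjectured by Bethe and Sommerfeld and is now a theorem; see \cite{Par} and the references there. The same \emph{Bethe--Sommerfeld property} holds for generic quasi-periodic trigonometric polynomials \cite{KPS}, while it fails for certain limit-periodic potentials \cite{DFG19}. Potentials that model quasicrystals belong to neither class. They are assembled from finitely many pieces according to an aperiodic rule, and one would like to know whether at high energies they behave like crystals.

The one-dimensional building blocks were introduced in \cite{DFG14,LSS}, and their spectra are Cantor sets of zero measure. The best understood is the continuum Fibonacci operator. The local Hausdorff dimension of its spectrum tends to one at high energy and at small coupling, whatever the pieces are \cite{DFG14,FM}. At large coupling the answer depends on the shape of the pieces, as was recently shown by Damanik, Embree, Fillman, Gorodetski, and Mei \cite{DEFGM}. One of the main reasons to study these dimensions is that they give access to separable operators in higher dimensions, whose spectra are sums of one-dimensional spectra. In this way Damanik, Fillman, and Gorodetski \cite{DFG21} proved the Bethe--Sommerfeld property for separable Fibonacci potentials with \emph{constant} pieces of unit length. Their proof uses the hyperbolicity of the Fibonacci trace map and Newhouse's gap lemma; abstract criteria of the same type were developed in \cite{FT}. As far as we know, general pieces and other frequencies have remained open.

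This leaves two questions. Does the half-line survive for arbitrary pieces and arbitrary irrational frequencies? And is it a consequence of aperiodic order as such? High energy acts as weak coupling, and the known results on discrete substitution models suggest a positive answer to the second question. The dimension of the spectrum tends to one at weak coupling for the Fibonacci substitution \cite{DG11} and for all primitive invertible substitutions on two letters \cite{Mei}, and it equals one for the Thue--Morse substitution \cite{LL}. The examples known to us in which the spectrum stays zero-dimensional at weak coupling come from limit-periodic constructions; see \cite{FGH}.

The purpose of this paper is to answer both questions for separable potentials. The answer to the first is yes, and the answer to the second is no. Both answers are governed by the Fricke--Vogt invariant, which plays the role of an effective coupling constant. Sturmian renormalization conserves it, so that a weak coupling remains weak at all scales. Rudin--Shapiro renormalization amplifies it, at every energy at which it does not vanish.

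\subsection{Results}
A pair of \emph{potential pieces} consists of lengths $\ell_0,\ell_1>0$ and real-valued functions $f_j\in L^2([0,\ell_j))$, $j=0,1$. Given $\omega\in\{0,1\}^\Z$, we put $t_0=0$, $t_{m+1}=t_m+\ell_{\omega_m}$, and
\begin{equation}\label{eq:pot}
V_\omega(x)=f_{\omega_m}(x-t_m),\qquad t_m\le x<t_{m+1}.
\end{equation}
Given $d$ potentials $V_1,\dots,V_d$ of this form, each with its own sequence and its own pair of pieces, we consider
\begin{equation}\label{eq:sep}
H=-\Delta+V_1(x_1)+\dots+V_d(x_d)\qquad\text{in }L^2(\R^d).
\end{equation}

For irrational $\alpha\in(0,1)$, the Sturmian subshift $\Omega_\alpha$ is the closure of the set of sequences
\[
\omega_m=\lfloor (m+1)\alpha+\beta\rfloor-\lfloor m\alpha+\beta\rfloor,\qquad \beta\in\R.
\]
The Fibonacci case is $\alpha=(\sqrt5-1)/2$. Our first result establishes the Bethe--Sommerfeld property for this whole class.

\begin{theorem}\label{t:sturm}
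For every $d\ge2$ and $\Lambda\ge1$ there is a constant $C=C(d,\Lambda)$ with the following property. Let $\alpha_1,\dots,\alpha_d\in(0,1)$ be irrational, and let $V_i$ be generated by an element of $\Omega_{\alpha_i}$. If all the pieces have length in $[\Lambda^{-1},\Lambda]$ and $L^1$ norm at most $F$, then
\[
\spec(H)\supseteq\big[\max\{\Lambda^{-1},CF^2\},\infty\big).
\]
\end{theorem}

\begin{remark}\mbox{}
\begin{enumerate}[label={\rm(\alph*)}]
\item There is no arithmetic condition on the frequencies, and the threshold does not depend on them.
\item Since $\Lambda$ may be taken large, the theorem also covers weak coupling. For fixed pieces and any $\varepsilon>0$, the spectrum contains $[\varepsilon,\infty)$ once the pieces are multiplied by a small enough constant.
\item The proof uses neither hyperbolicity nor thickness. It is a nested-interval construction, modeled on the one used by Pollington \cite{Pol} and de Mathan \cite{dM} to keep a lacunary sequence away from the integers.
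\end{enumerate}
\end{remark}

Let $r=+++-++-+\cdots$ be the Rudin--Shapiro sequence, so that $r_m$ is the parity of the number of occurrences of $11$ in the binary expansion of $m\ge0$. Replace each $+$ by $01$ and each $-$ by $10$, and let $\Omega_\RS\subseteq\{0,1\}^\Z$ be the subshift generated by the resulting sequence. We write $f_0\star f_1$ for the concatenation of $f_0$ and $f_1$. If $f_0\star f_1=f_1\star f_0$, then $V_\omega$ is periodic for $\omega\in\Omega_\RS$. In all other cases we find the opposite of Theorem~\ref{t:sturm}.

\begin{theorem}\label{t:RS}
Consider pairs of pieces with $f_0\star f_1\neq f_1\star f_0$ and sequences in $\Omega_\RS$.
\begin{enumerate}[label={\rm(\alph*)}]
\item Let $\Sigma$ be the spectrum of $-\rmd^2/\rmd x^2+V_\omega$. There is a closed discrete set $Z\subseteq\R$ such that for every compact $S\subseteq\R\setminus Z$ and every $0<\varepsilon<1/2$, the set $\Sigma\cap S$ can be covered by $C_S\log^2(1/\varepsilon)$ intervals of length $\varepsilon$.
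\item For every $d\ge1$, if $V_1,\dots,V_d$ are all of this type, then $\spec(H)$ is a perfect set of zero packing dimension. In particular, it is nowhere dense and has zero Hausdorff dimension and zero Lebesgue measure.
\end{enumerate}
\end{theorem}

\begin{remark}\mbox{}
\begin{enumerate}[label={\rm(\alph*)}]
\item For pieces of equal length the hypothesis is simply $f_0\ne f_1$. It is preserved when the pieces are multiplied by any $\lambda\neq0$, and the pieces may be smooth. Thus the high-energy and small-coupling asymptotics of \cite{DFG14,FM} fail for $\Omega_\RS$ at every point of the spectrum. On the other hand, the vanishing of the dimension at large coupling, which by \cite{DEFGM} requires assumptions on the pieces in the Fibonacci case, holds here without any.
\item The subshift $\Omega_\RS$ is a coding of a primitive substitution subshift, so the potential in \eqref{eq:sep} is linearly repetitive \cite{Dur}. Linear repetitivity was proposed in \cite{LP} as the defining property of a perfectly ordered quasicrystal. To our knowledge, these are the first such potentials in dimension $d\geq2$ without the Bethe--Sommerfeld property.
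\item Discrete Rudin--Shapiro operators have zero-measure spectrum \cite{Len}, and numerical work suggests that their states are much more localized than those of the Fibonacci model \cite{DJR}. Our proof uses the coding by $01$ and $10$ in an essential way. We make no claim about two arbitrary pieces placed directly along $r$, nor about non-separable potentials.
\end{enumerate}
\end{remark}

The main input for Theorem~\ref{t:RS} is a lower bound of the form $\exp(c\sqrt N)$ on transfer matrices over distance $N$, which holds at \emph{every} real energy outside $Z$. The classical estimate for the Rudin--Shapiro polynomials \cite{Rud} rests on the parallelogram law in $\C$. We use the same recursion together with the parallelogram \emph{inequality} in the hyperbolic plane.

Section~\ref{sec:bg} collects the background, and both theorems are proved in Section~\ref{sec:proofs}. The facts about elliptic $\SL(2,\R)$ matrices that we need are in Appendix~\ref{sec:app}.

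\section{Background}\label{sec:bg}

\subsection{Subshifts and Operators}
Fix a pair of pieces, and let $H_\omega=-\rmd^2/\rmd x^2+V_\omega$. The potentials \eqref{eq:pot} are uniformly locally square integrable, so $H_\omega$ is self-adjoint and bounded below. If $\omega$ belongs to a minimal subshift $\Omega$, then $\Sigma=\spec(H_\omega)$ depends only on $\Omega$ and the pieces \cite{DFG14}. By minimality, Weyl sequences can be moved off to infinity, so the spectrum is purely essential. Since eigenvalues have finite multiplicity, $\Sigma$ has no isolated points.

A finite sum of closed sets that are bounded below is closed. Hence, if $\Sigma_i$ is the spectrum associated with $V_i$, the operator \eqref{eq:sep} satisfies
\begin{equation}\label{eq:sum}
\spec(H)=\Sigma_1+\dots+\Sigma_d.
\end{equation}

For a real solution $u$ of
\begin{equation}\label{eq:ode}
-u''+V_\omega u=Eu,
\end{equation}
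we write $U(m)=(u'(t_m),u(t_m))^\top$. There are only two pieces, so by compactness
\begin{equation}\label{eq:local}
|U(m)|\asymp|U(m+1)|\asymp\max_{[t_m,t_{m+1}]}\big(|u|+|u'|\big)\asymp\|u\|_{L^2([t_m,t_{m+1}])},
\end{equation}
with constants that are uniform in $m$, in $u$, and in $E$ from a compact set. We use two standard facts. If $E\in\R\setminus\Sigma$, then \eqref{eq:ode} has a nonzero solution that is square integrable near $+\infty$. Moreover, the energies for which \eqref{eq:ode} has a nonzero polynomially bounded solution form a dense subset of $\Sigma$ \cite[Section~C5]{Sim}.

\subsection{The Sturmian and Rudin--Shapiro Subshifts}
Each $\Omega_\alpha$ is minimal and has the following description \cite[Chapter~2]{Lot}. There are integers $a_n\ge1$, $n\ge0$, given by the continued fraction of $\alpha$, and words $w_n$ such that $w_{-1}$ and $w_0$ are the two letters in some order,
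\begin{equation}\label{eq:words}
w_{n+1}=w_n^{a_n}w_{n-1},\qquad n\ge0,
\end{equation}
and $\lim w_n$ is the right half of an element of $\Omega_\alpha$. This limit begins with $w_{n+1}w_n$. Since $w_{n-1}w_n$ and $w_nw_{n-1}$ differ only in their last two letters, it begins with $w_nw_n$ for all large $n$.

For a word $w$ over $\{+,-\}$, let $\bar w$ be the word with all signs reversed. The Rudin--Shapiro sequence is the limit of the words $P_n$ defined by
\begin{equation}\label{eq:RS}
P_0=Q_0=+,\qquad P_{n+1}=P_nQ_n,\qquad Q_{n+1}=P_n\bar Q_n.
\end{equation}
Let $\phi$ be the coding $\phi(+)=01$, $\phi(-)=10$. Then $\Omega_\RS$ consists of the two-sided sequences all of whose finite subwords occur in $\phi(r)$. We call the images of $P_n,Q_n,\bar P_n,\bar Q_n$ under $\phi$ the \emph{$n$-blocks}. They have $2^{n+1}$ letters, and $\phi(r)$ is a concatenation of $n$-blocks for every $n$. Dropping the index $n$ on the right, we have
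\[
P_{n+3}=PQP\bar QPQ\bar PQ,\qquad Q_{n+3}=PQP\bar Q\bar P\bar QP\bar Q,
\]
so every $(n+3)$-block contains all four $n$-blocks. Consequently, for $\omega\in\Omega_\RS$:
\begin{enumerate}[label={\rm(B\arabic*)}]
\item every subword of $\omega$ with $2^{n+5}$ letters contains all four $n$-blocks;
\item every subword of $\omega$ with at most $2^{n+1}$ letters occurs in a concatenation of two $n$-blocks.
\end{enumerate}
In particular, $\Omega_\RS$ is minimal.

\subsection{Transfer Matrices, Invariant, and Rotation Angles}
For $j=0,1$, let $\bM_j(E)$ be the matrix that maps $(u'(0),u(0))^\top$ to $(u'(\ell_j),u(\ell_j))^\top$ for solutions of $-u''+f_ju=Eu$. It is entire in $E$ and belongs to $\SL(2,\R)$ for real $E$. For a word $w=j_1\cdots j_N$, put $\bM_w=\bM_{j_N}\cdots\bM_{j_1}$. The \emph{Fricke--Vogt invariant} is
\[
I(\bA,\bB)=\tfrac14\big(\tr(\bA\bB\bA^{-1}\bB^{-1})-2\big),\qquad I(E)=I(\bM_0(E),\bM_1(E)).
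\]
It is symmetric and satisfies $I(\bB\bA^a,\bA)=I(\bB,\bA)$. Hence the Sturmian words \eqref{eq:words} obey
\begin{equation}\label{eq:conserved}
I(\bM_{w_n}(E),\bM_{w_{n-1}}(E))=I(E),\qquad n\ge0.
\end{equation}

A matrix $\bG\in\SL(2,\R)$ is \emph{elliptic} if $|\tr\bG|<2$. It is then conjugate in $\SL(2,\R)$ to the counterclockwise rotation $\bR(\theta)$ for a unique $\theta=\theta(\bG)\in\R/2\pi\Z$, which we call its \emph{angle}; see Appendix~\ref{sec:app}.

The next statement is proved in \cite[Section~2]{DEFGM} for pieces of unit length. We recall the argument, since we allow other lengths.

\begin{prop}\label{p:zeros}
If $f_0\star f_1\ne f_1\star f_0$, then $Z=\{E\in\R:I(E)=0\}$ is closed and discrete.
\end{prop}

\begin{proof}
Otherwise the entire function $I$ vanishes identically. By \eqref{eq:Irot}, the matrices $\bM_0$ and $\bM_1$ then commute on any interval on which $\bM_0$ is elliptic, and so for all $E$. Thus $f_0\star f_1$ and $f_1\star f_0$ have the same transfer matrix at all energies. They coincide by the Borg--Marchenko theorem \cite{Ben}.
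\end{proof}

For a compact interval $J$, let $3J$ denote the concentric interval of three times the length. The following consequence of Floquet theory is our only source of distortion estimates. Note that the constant does not depend on the word.

\begin{prop}\label{p:distortion}
Suppose that $\bM_w(E)$ is elliptic for all $E\in3J$, and let $\theta(E)$ be a continuous real lift of its angle. Then $\theta$ is strictly increasing, and
\[
0<\theta'(E)\le4\,\theta'(E')\qquad\text{for all }E,E'\in J.
\]
\end{prop}

\begin{proof}
By Sturm comparison, increasing $E$ turns the image of every direction under $\bM_w(E)$ counterclockwise. Hence the analytic function $\theta$ is strictly increasing.

For $s\in[-2,2]$, the solutions of $\tr\bM_w(E)=s$ are eigenvalues of a self-adjoint Floquet problem, so they are real. Therefore $\tr\bM_w$ omits $\pm2$ on the simply connected domain $(\C\setminus\R)\cup\operatorname{int}(3J)$. It follows that $\theta$ continues analytically to this domain with $2\cos\theta=\tr\bM_w$, and that it is nonreal off the real axis. As $\theta$ increases on $3J$, it maps the upper half-plane into itself. Its Herglotz representation gives
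\[
\theta'(E)=c+\int_{\R\setminus\operatorname{int}(3J)}\frac{\rmd\mu(s)}{(s-E)^2},\qquad E\in J,
\]
with $c\ge0$ and a positive measure $\mu$. It remains to note that $|s-E'|\le2|s-E|$ in the domain of integration.
\end{proof}

Finally, we recall the two-block argument used by S\"ut\H{o} \cite{Sut}.

\begin{prop}\label{p:gordon}
In the Sturmian case, if $\bM_{w_n}(E)$ is elliptic for infinitely many $n$, then $E\in\Sigma$.
\end{prop}

\begin{proof}
Take $\omega\in\Omega_\alpha$ with $\omega_0\omega_1\cdots=\lim w_n$, and let $q_n$ be the number of letters of $w_n$. By the Cayley--Hamilton theorem, every solution satisfies
\[
U(2q_n)-\tr\bM_{w_n}(E)\,U(q_n)+U(0)=0
\]
for large $n$. So no nonzero solution has $U(m)\to0$ as $m\to+\infty$. By \eqref{eq:local}, none is square integrable near $+\infty$.
\end{proof}

\section{Proofs of Main Results}\label{sec:proofs}

\subsection{The Sturmian Case}
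To prove Theorem~\ref{t:sturm} for $d=2$, we must write a given energy $E$ as $x+(E-x)$ with $x\in\Sigma_1$ and $E-x\in\Sigma_2$. We will define a class of admissible intervals such that more than half of the subintervals of an admissible interval are admissible again. This allows us to make a single choice that suits both operators.

Fix $\Lambda\ge1$ and put
\[
\rho=\frac1{400\Lambda^3},\qquad\delta=10^{-4}\rho.
\]
Let $\varepsilon_0=\varepsilon_0(\delta)$ be the constant from Proposition~\ref{p:app}(c), and choose $\eta>0$ with
\begin{equation}\label{eq:eta}
(1+2\eta/\delta)^{800}-1\le\varepsilon_0.
\end{equation}
These constants depend only on $\Lambda$.

For now we consider a single Sturmian operator and abbreviate $\bG_n=\bM_{w_n}$. On an interval where $\bG_n$ is elliptic, $\theta_n$ denotes a continuous lift of its angle. For a continuous monotone function $\psi$, we write $|\psi(J)|$ for the length of the image of $J$.

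\begin{definition}\label{d:adm}
A compact interval $J$ is \emph{admissible at level $n\ge0$} if
\begin{enumerate}[label={\rm(\arabic*)}]
\item $|I|\le\eta^2$ on $3J$;
\item $\bG_{n-1}$ and $\bG_n$ are elliptic on $3J$, and $|\sin\theta_n|\ge\delta$ there;
\item $a_n|\theta_n(J)|+|\theta_{n-1}(J)|\ge\rho$.
\end{enumerate}
The \emph{children} of $J$ are the $100$ closed intervals obtained by dividing $J$ into equal parts.
\end{definition}

\begin{lemma}\label{l:children}
If $J$ is admissible at level $n$, then there is $n'\ge n$ such that at least $60$ children of $J$ are admissible at level $n'$.
\end{lemma}

\begin{proof}
On $J$, define
\[
\psi_{n-1}=\theta_{n-1},\qquad\psi_n=\theta_n,\qquad\psi_{j+1}=a_j\psi_j+\psi_{j-1}\quad(j\ge n),
\]
and let $s_j=|\psi_j(J)|$. Thus $\psi_j$ is the angle that $\bG_j$ would have if $\bG_n$ and $\bG_{n-1}$ commuted. Each $\psi_j$ is a nonnegative combination of $\theta_n$ and $\theta_{n-1}$. By Proposition~\ref{p:distortion},
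\begin{equation}\label{eq:slope}
\psi_j'\ge\frac{s_j}{4|J|}\quad\text{on }J,\qquad\text{and}\qquad s_{j+1}=a_js_j+s_{j-1}.
\end{equation}
By condition (3), $s_{n+1}\ge\rho$, and the $s_j$ with $j>n$ increase to infinity. Let $n'$ be the largest $j>n$ with $s_j\le800\rho$, and let $n'=n$ if there is no such $j$. In either case,
\begin{equation}\label{eq:next}
s_{n'+1}>800\rho.
\end{equation}
Call an index $j$ \emph{new} if $j\in\{n'-1,n'\}$ and $j>n$. There are at most two new indices, and each satisfies $\rho\le s_j\le800\rho\le2$.

\medskip
\textbf{Step 1: Comparison with rotations.}
Let $j$ be new. By \eqref{eq:words}, $\bG_j$ is a product of $\mu_j$ copies of $\bG_n$ and $\nu_j$ copies of $\bG_{n-1}$, where $\psi_j=\mu_j\theta_n+\nu_j\theta_{n-1}$. The $\nu_j$ satisfy the same recursion as the $s_j$, with $\nu_n=0$ and $\nu_{n+1}=1$. Hence $s_j\ge\nu_js_{n+1}$, and so $\nu_j\le800$.

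Fix an energy in $J$. By \eqref{eq:conserved}, conditions (1) and (2), and Proposition~\ref{p:app}(b), there is a conjugation in $\SL(2,\R)$ after which
\[
\bG_n=\bR(\theta_n),\qquad\|\bG_{n-1}-\bR(\theta_{n-1})\|\le2\eta/\delta.
\]
The copies of $\bG_n$ contribute no error, however many there are. So \eqref{eq:eta} gives $\|\bG_j-\bR(\psi_j)\|\le\varepsilon_0$. By Proposition~\ref{p:app}(c), on any subinterval of $J$ on which $\dist(\psi_j,\pi\Z)\ge3\delta$, the matrix $\bG_j$ is elliptic and its angle has a lift with
\begin{equation}\label{eq:close}
|\theta_j-\psi_j|\le\delta.
\end{equation}

\medskip
\textbf{Step 2: Discarding children.}
For a new index $j$, let $X_j\subseteq J$ be the set on which $\dist(\psi_j,\pi\Z)<3\delta$. It consists of at most $s_j/\pi+2$ intervals. By \eqref{eq:slope}, each has length at most $24\delta|J|/s_j$. An interval of length $h$ meets $3J'$ for at most $100h/|J|+4$ children $J'$. Thus the number of children $J'$ with $3J'\cap X_j\ne\emptyset$ is at most
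\[
\Big(\frac{s_j}\pi+2\Big)\Big(\frac{2400\,\delta}{s_j}+4\Big)\le\Big(\frac2\pi+2\Big)(0.24+4)<12.
\]
We discard these children for each new $j$, and we also discard the first and the last child. More than $60$ children remain.

\medskip
\textbf{Step 3: The remaining children are admissible at level $n'$.}
Let $J'$ be one of them. Then $3J'\subseteq J$, which gives condition (1). Let $j\in\{n'-1,n'\}$.

If $j$ is new, then Step 1 shows that $\bG_j$ is elliptic on $3J'$ with $\dist(\theta_j,\pi\Z)\ge2\delta$, and hence $|\sin\theta_j|\ge\delta$. By \eqref{eq:slope} and \eqref{eq:close},
\[
|\theta_j(J')|\ge\frac{s_j}{400}-2\delta\ge\frac{s_j}{800}.
\]
If $j$ is not new, then $j\in\{n-1,n\}$, so $\bG_j$ is elliptic on $3J'$ and $\theta_j=\psi_j$. In this case $|\theta_j(J')|\ge s_j/400$ by \eqref{eq:slope}. As $n'$ is either new or equal to $n$, condition (2) follows. Finally, \eqref{eq:next} gives
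\[
a_{n'}|\theta_{n'}(J')|+|\theta_{n'-1}(J')|\ge\frac{s_{n'+1}}{800}>\rho,
\]
which is condition (3).
\end{proof}

Next we find an interval from which to start.

\begin{lemma}\label{l:start}
There is $C_2=C_2(\Lambda)$ with the following property. Consider two Sturmian operators whose pieces have length in $[\Lambda^{-1},\Lambda]$ and $L^1$ norm at most $F$. If $E\ge\max\{\Lambda^{-1},C_2F^2\}$, then there is an interval $J$ such that $J$ is admissible at level $0$ for the first operator and $E-J$ is admissible at level $0$ for the second.
\end{lemma}

\begin{proof}
Let $f$ be a piece of length $\ell$ with transfer matrix $\bM$, and let $k>0$. In the variables $(u',ku)$, the equation $-u''+fu=k^2u$ is a rotation at speed $k$ plus a perturbation of norm $|f|/k$. Gronwall's inequality gives
\begin{equation}\label{eq:free}
\big\|\diag(1,k)\,\bM(k^2)\,\diag(1,k)^{-1}-\bR(\ell k)\big\|\le e^{F/k}-1.
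\end{equation}
We only use energies $k^2\ge E/4$, for which $F/k\le2C_2^{-1/2}$. Choose $C_2$ so large that the right-hand side of \eqref{eq:free} is at most $\varepsilon_0$, and that $|I(k^2)|\le\eta^2$ for both operators. This is possible because rotations commute.

Put $h=\min\{E/4,\sqrt E\}$ and $x=E/2+hs$ for $s\in[0,1]$. Then $x$ and $E-x$ lie in $[E/4,E]$, and $1/(4\Lambda)\le h/\sqrt E\le1$. Consider the four functions of $s$ given by $\ell\sqrt x$ for the two lengths $\ell$ of the first operator, and by $\ell\sqrt{E-x}$ for the two lengths of the second. Each is monotone, with slope between $1/(8\Lambda^2)$ and $\Lambda$ in absolute value. So each takes a value in $\pi\Z$ at most $2\Lambda$ times, and there is an open subinterval of $[0,1]$ of length $1/(9\Lambda)$ on which none of them does.

Let $J$ be the $x$-interval corresponding to the closed middle fifth of this subinterval. Each of the four functions stays at distance at least $1/(360\Lambda^3)$ from $\pi\Z$ on $3J$, and varies by at least $1/(360\Lambda^3)$ on $J$. By \eqref{eq:free} and Proposition~\ref{p:app}(c), the four transfer matrices are elliptic on $3J$, and their angles differ from these functions by at most $\delta$. Since $1/(360\Lambda^3)-2\delta\ge\rho$, all conditions of Definition~\ref{d:adm} hold.
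\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sturm}]
First let $d=2$ and $E\ge\max\{\Lambda^{-1},C_2F^2\}$. Let $J_0$ be the interval from Lemma~\ref{l:start}. Suppose that $J_m$ is admissible for the first operator and $E-J_m$ is admissible for the second. The map $x\mapsto E-x$ takes children of $J_m$ to children of $E-J_m$, and $60+60>100$. So by Lemma~\ref{l:children}, some child $J_{m+1}$ of $J_m$ has both properties again, and neither level decreases.

The intervals $J_m$ shrink to a point $x$. Both sequences of levels tend to infinity, because at a fixed level the left-hand side of condition (3) tends to zero with the length of the interval. By condition (2) and Proposition~\ref{p:gordon}, we have $x\in\Sigma_1$ and $E-x\in\Sigma_2$. Thus $E\in\spec(H)$ by \eqref{eq:sum}.

Now let $d>2$ and put $E_*=\max\{(d\Lambda)^{-1},C_2(d\Lambda)F^2\}$. By the case $d=2$, the set $\Sigma_i+\Sigma_j$ contains $[E_*,\infty)$ for all $i,j$. Taking $i=j$, we find $E_i\in\Sigma_i$ with $E_i\le E_*/2$. If $E\ge dE_*$, then $E-E_3-\dots-E_d\ge E_*$ belongs to $\Sigma_1+\Sigma_2$. This proves the theorem with $C=d\,C_2(d\Lambda)$.
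\end{proof}

\subsection{The Rudin--Shapiro Case}
We begin with the growth estimate, which is a statement about arbitrary pairs of matrices. Given $\bA,\bB\in\SL(2,\R)$, put $\bC=\bB\bA$ and $\bD=\bA\bB$. For a word $w=\epsilon_1\cdots\epsilon_N$ over $\{+,-\}$, define
\[
\Pi(+)=\bC,\qquad\Pi(-)=\bD,\qquad\Pi(w)=\Pi(\epsilon_N)\cdots\Pi(\epsilon_1).
\]
If $(\bA,\bB)=(\bM_0,\bM_1)$, then $\Pi(w)=\bM_{\phi(w)}$. Let
\[
\Gamma_n(\bA,\bB)=\max\big\{\|\Pi(w)\|:w\in\{P_n,Q_n,\bar P_n,\bar Q_n\}\big\}.
\]

\begin{lemma}\label{l:growth}
Let $I=I(\bA,\bB)$ and $n\ge0$.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $I>0$ and $\gamma>0$ is defined by $\sinh^2\gamma=I$, then $\Gamma_n\ge\frac12\exp(\gamma\,2^{n/2})$.
\item If $I<0$, then $|\tr\bA|>2$ and $\Gamma_n\ge\frac12(1+\kappa)^{2^{n-1}}$, where $\kappa=4|I|/((\tr\bA)^2-4)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The matrices $\bC$ and $\bD$ have the same trace $t$, and
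\begin{equation}\label{eq:CD}
\tr(\bC\bD^{-1})=2+4I=2\cosh2\gamma.
\end{equation}
We use the classical fact that two matrices with the same trace are generically exchanged by an involution. Let $\bX=\bC-\bD^{-1}$. Then $\tr\bX=0$ and
\[
\det\bX=2-\tr(\bC\bD)=2-\tr(\bA^2\bB^2).
\]
By the Cayley--Hamilton theorem,
\[
\bX\bC=t\bC-\idty-\bD^{-1}\bC=\bD\bC-\idty=\bD\bX.
\]
The function $\det\bX$ is real-analytic and not identically zero on the connected manifold $\SL(2,\R)^2$, and both sides of the asserted inequality are continuous on the open set $\{I>0\}$. So we may assume that $\det\bX\ne0$. Put $\bJ=|\det\bX|^{-1/2}\bX$. Then $\bJ^2=\pm\idty$, so conjugation by $\bJ$ exchanges $\bC$ and $\bD$. Hence
\begin{equation}\label{eq:flip}
\Pi(\bar w)=\bJ\,\Pi(w)\,\bJ^{-1}\qquad\text{for all }w.
\end{equation}
In each of the following two cases we bound a trace from below, so we are free to conjugate.

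\medskip
\textbf{\boldmath Case 1: $\det\bX>0$.}
After a conjugation, $\bJ=\pm\bR(\pi/2)$. This matrix acts on the upper half-plane as the half-turn $z\mapsto-1/z$ about the point $i$. For $\bG\in\SL(2,\R)$, put $\bar\bG=\bJ\bG\bJ^{-1}=(\bG^\top)^{-1}$, and let $\tau(\bG)$ be the hyperbolic distance from $i$ to $\bG i$. Then
\begin{equation}\label{eq:disp}
\tr(\bG\bar\bG^{-1})=\tr(\bG\bG^\top)=2\cosh\tau(\bG).
\end{equation}
In particular, $\tau(\bC)=2\gamma$ by \eqref{eq:CD}.

Since the hyperbolic plane has nonpositive curvature, it satisfies the Bruhat--Tits inequality \cite[Chapter~II.1]{BH}: if $o$ is the midpoint of $y$ and $y'$, then for every $z$,
\begin{equation}\label{eq:CN}
\dist(z,y)^2+\dist(z,y')^2\ge2\dist(z,o)^2+2\dist(o,y)^2.
\end{equation}
Let $\bG=\Pi(P_n)$ and $\bK=\Pi(Q_n)$. By \eqref{eq:RS} and \eqref{eq:flip}, $\Pi(P_{n+1})=\bK\bG$ and $\Pi(Q_{n+1})=\bar\bK\bG$. The midpoint of $y=\bK^{-1}i$ and $y'=\bar\bK^{-1}i=\bJ y$ is $i$. Applying \eqref{eq:CN} with $z=\bG i$, we obtain
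\[
\tau(\bK\bG)^2+\tau(\bar\bK\bG)^2\ge2\big(\tau(\bG)^2+\tau(\bK)^2\big).
\]
By induction,
\[
\tau(\Pi(P_n))^2+\tau(\Pi(Q_n))^2\ge2^{n+1}(2\gamma)^2.
\]
So $\tau(\Pi(w))\ge2\gamma\,2^{n/2}$ for some $w\in\{P_n,Q_n\}$, and \eqref{eq:disp} yields
\[
\tr\big(\Pi(w)\Pi(\bar w)^{-1}\big)\ge\exp(2\gamma\,2^{n/2}).
\]
In the original coordinates the left-hand side is at most $2\Gamma_n^2$, which proves the assertion in this case.

\medskip
\textbf{\boldmath Case 2: $\det\bX<0$.}
After a conjugation in $\mathrm{GL}(2,\R)$, we have $\bJ=\diag(1,-1)$ and
\[
\bC=\begin{bmatrix}c_{11}&c_{12}\\c_{21}&c_{22}\end{bmatrix},\qquad
\bD=\begin{bmatrix}c_{11}&-c_{12}\\-c_{21}&c_{22}\end{bmatrix}.
\]
By \eqref{eq:CD}, $c_{12}c_{21}=\sinh^2\gamma$, and so $c_{11}c_{22}=\cosh^2\gamma$. Multiplying both matrices by $-1$ and exchanging the coordinates if necessary, we may assume $c_{11}\ge c_{22}>0$. A diagonal conjugation then gives $c_{12}=c_{21}=\sinh\gamma$. In the basis $(1,1)^\top,(1,-1)^\top$, the matrices $\bC$ and $\bD$ become
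\[
\begin{bmatrix}p\pm\sinh\gamma&q\\q&p\mp\sinh\gamma\end{bmatrix},\qquad
p=\frac{c_{11}+c_{22}}2\ge\cosh\gamma,\quad q=\frac{c_{11}-c_{22}}2\ge0.
\]
Thus they dominate $\diag(e^{\pm\gamma},e^{\mp\gamma})$ entrywise. It follows that
\[
|\tr\Pi(w)|\ge2\cosh(\gamma\,\sigma(w)),
\]
where $\sigma(w)$ is the sum of the signs in $w$. By \eqref{eq:RS}, $\sigma(P_n)^2+\sigma(Q_n)^2=2^{n+1}$. So $|\sigma(w)|\ge2^{n/2}$ for some $w\in\{P_n,Q_n\}$, and $2\Gamma_n\ge\exp(\gamma\,2^{n/2})$.

\medskip
(b) By Proposition~\ref{p:app}(a), $|\tr\bA|>2$. After a conjugation and a change of sign, $\bA=\diag(\mu,\mu^{-1})$ with $\mu>0$. By \eqref{eq:Idiag}, the entries of $\bB$ satisfy $b_{12}b_{21}=\kappa>0$ and $b_{11}b_{22}=1+\kappa$. Changing the sign of $\bB$ and conjugating by $\diag(1,-1)$ if necessary, we may assume that they are all positive. Then $\bC$ and $\bD$ are positive matrices with the same diagonal entries, the larger of which is at least $(1+\kappa)^{1/2}$. Hence $|\tr\Pi(P_n)|\ge(1+\kappa)^{2^{n-1}}$.
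\end{proof}

The next lemma turns the growth of transfer matrices into a covering of the spectrum. If every window contains a block with a large transfer matrix, then a solution that is not large on the window must be very small somewhere in it. Cutting the solution off there produces an accurate approximate eigenfunction.

\begin{lemma}\label{l:cover}
Let $\omega\in\Omega_\RS$, and let $S\subseteq\R$ be a compact set on which $I$ does not vanish. There are $C,c>0$ such that for all large $n$, the set $\Sigma\cap S$ is covered by at most $C2^n$ intervals of length $\exp(-c\,2^{n/2})$.
\end{lemma}

\begin{proof}
Choose a compact neighborhood $S'$ of $S$ on which $I$ does not vanish. The implicit constants below depend only on $S'$ and the pieces. By Lemma~\ref{l:growth} and compactness, there is $c_1>0$ such that for every $E\in S'$ and every $n$, some $n$-block $w$ satisfies
\begin{equation}\label{eq:big}
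\|\bM_w(E)\|\ge\tfrac12\exp(c_1 2^{n/2}).
\end{equation}
We will cover the energies $E\in S'$ for which \eqref{eq:ode} has a nonzero polynomially bounded solution $u$. Their closure contains $\Sigma\cap S$, so this suffices as long as we use finitely many closed intervals.

Fix such $E$ and $u$, and put $L=2^{n+5}$. By \eqref{eq:local}, the sequence $|U(m)|e^{-|m|/L}$ attains its maximum at some $m_0$. Normalize $u$ so that $|U(m_0)|=1$. Then
\begin{equation}\label{eq:bdd}
|U(m)|\le e\qquad\text{for }|m-m_0|\le L.
\end{equation}
By (B1), a block $w$ satisfying \eqref{eq:big} occurs as $\omega_a\cdots\omega_{b-1}$ with $m_0\le a<b\le m_0+L$. Put $R_m=|U(m)|$. At each site $m$, use the positively oriented orthonormal basis whose first vector is $U(m)/R_m$. In these bases, the one-step matrix $\bM_{\omega_m}(E)$ takes the form
\[
\begin{bmatrix}R_{m+1}/R_m&\xi_m\\0&R_m/R_{m+1}\end{bmatrix},\qquad|\xi_m|\lesssim1.
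\]
The product $\bM_w(E)$ has diagonal entries $(R_b/R_a)^{\pm1}$ and upper right entry
\[
\sum_{m=a}^{b-1}\frac{R_aR_b}{R_mR_{m+1}}\,\xi_m.
\]
By \eqref{eq:bdd}, it follows that $\|\bM_w(E)\|\lesssim L\,(\min_{a\le m\le b}R_m)^{-2}$. Comparing with \eqref{eq:big}, we find $m_+\in[m_0,m_0+L]$ with
\[
|U(m_+)|\lesssim\varepsilon_n:=L^{1/2}\exp\big(-\tfrac12c_12^{n/2}\big).
\]
In the same way we find $m_-\in[m_0-L,m_0]$ with $|U(m_-)|\lesssim\varepsilon_n$. For large $n$ we have $m_-<m_0<m_+$.

Let $\chi$ be a smooth function that equals $1$ on $[t_{m_-},t_{m_+}]$, is supported in $(t_{m_--1},t_{m_++1})$, and satisfies $|\chi'|+|\chi''|\lesssim1$. By \eqref{eq:local},
\[
\|\chi u\|\gtrsim1,\qquad\|(H_\omega-E)\chi u\|=\|2\chi'u'+\chi''u\|\lesssim\varepsilon_n.
\]
The support of $\chi$ involves at most $2L+2\le2^{n+7}$ letters of $\omega$. By (B2), these letters occur in a concatenation $W$ of two $(n+6)$-blocks. Let $H_W$ be the Schr\"odinger operator on a finite interval whose potential is built from $W$, with Dirichlet boundary conditions. A translate of $\chi u$ lies in its domain, so
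\[
\dist(E,\spec(H_W))\lesssim\varepsilon_n.
\]

There are at most $16$ words $W$. Decoupling the $2^{n+8}$ pieces of $W$ by Neumann conditions shows that $H_W$ has $O(2^n)$ eigenvalues below $1+\max S'$. The closed intervals of radius $O(\varepsilon_n)$ around these eigenvalues give the required cover, with any $c<c_1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:RS}]
(a) Let $Z$ be the set from Proposition~\ref{p:zeros}. Given a small $\varepsilon$, apply Lemma~\ref{l:cover} with the least $n$ for which $\exp(-c\,2^{n/2})\le\varepsilon$. Then $2^n\lesssim\log^2(1/\varepsilon)$. The remaining values of $\varepsilon$ are covered by increasing $C_S$.

(b) By (a), each $\Sigma_i$ is a countable union of compact sets that can be covered by $O(\log^2(1/\varepsilon))$ intervals of length $\varepsilon$, namely compact sets disjoint from the corresponding $Z$ and single points. A sum of $d$ such sets can be covered by $O(\log^{2d}(1/\varepsilon))$ intervals of length $d\varepsilon$, so it has upper box dimension zero. By \eqref{eq:sum}, $\spec(H)$ is a countable union of such sums, and hence it has packing dimension zero. It is closed, and it has no isolated points because $\Sigma_1$ has none.
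\end{proof}

\begin{remark}
The proof of Lemma~\ref{l:cover} also applies to the discrete operator in $\ell^2(\Z)$ with potential $\lambda\omega_m$, $\omega\in\Omega_\RS$, if one takes $\chi$ to be the indicator function of $[m_-,m_+]$. In that setting $I\equiv\lambda^2/4$, so there is no exceptional set. For every $\lambda\ne0$, the entire spectrum is covered by $C_\lambda\log^2(1/\varepsilon)$ intervals of length $\varepsilon$.
\end{remark}

\appendix
\section{Elliptic Matrices}\label{sec:app}

If $\bA=\diag(\mu,\mu^{-1})$ and $\bB=[b_{ij}]$ belong to $\SL(2,\C)$, a direct computation gives
\begin{equation}\label{eq:Idiag}
I(\bA,\bB)=-\tfrac14\,b_{12}b_{21}\,(\mu-\mu^{-1})^2.
\end{equation}
Identify $\R^2$ with $\C$. Every real $2\times2$ matrix then acts as $v\mapsto\xi v+\zeta\bar v$ for unique $\xi,\zeta\in\C$. Its determinant is $|\xi|^2-|\zeta|^2$, its trace is $2\operatorname{Re}\xi$, and its norm is $|\xi|+|\zeta|$. The rotation $\bR(\theta)$ corresponds to $(\xi,\zeta)=(e^{i\theta},0)$. In the coordinates $(v,\bar v)$, formula \eqref{eq:Idiag} shows that if $\bB\in\SL(2,\R)$ corresponds to $(\xi,\zeta)$, then
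\begin{equation}\label{eq:Irot}
I(\bR(\theta),\bB)=|\zeta|^2\sin^2\theta.
\end{equation}
For an elliptic matrix we have $\operatorname{Im}\xi\ne0$, so the sign of $\operatorname{Im}\xi$ is constant on its conjugacy class in the connected group $\SL(2,\R)$. The angle $\theta$ is therefore determined by
\begin{equation}\label{eq:angle}
\cos\theta=\operatorname{Re}\xi,\qquad\operatorname{sgn}\sin\theta=\operatorname{sgn}\operatorname{Im}\xi.
\end{equation}
In particular, it is a continuous function on the open set of elliptic matrices.

\begin{prop}\label{p:app}
Let $\bA,\bB,\bG\in\SL(2,\R)$.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $I(\bA,\bB)<0$, then $|\tr\bA|>2$.
\item If $\bA=\bR(\theta)$ with $\sin\theta\ne0$, and $\bB$ is elliptic with angle $\varphi$, then
\[
\|\bB-\bR(\varphi)\|\le\frac{2\sqrt{I(\bA,\bB)}}{|\sin\theta|}.
\]
\item For every $\delta>0$ there is $\varepsilon_0>0$ such that if $\dist(\psi,\pi\Z)\ge3\delta$ and $\|\bG-\bR(\psi)\|\le\varepsilon_0$, then $\bG$ is elliptic and its angle is within $\delta$ of $\psi$ modulo $2\pi$.
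\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:Irot}, $I(\bA,\bB)\ge0$ when $\bA$ is elliptic. Matrices of trace $\pm2$ are limits of elliptic ones, so (a) follows.

For (b), let $\bB$ correspond to $(\xi,\zeta)$. By \eqref{eq:angle} and $|\xi|^2=1+|\zeta|^2$,
\[
|\xi-e^{i\varphi}|=\sqrt{\sin^2\varphi+|\zeta|^2}-|\sin\varphi|\le|\zeta|.
\]
Hence $\|\bB-\bR(\varphi)\|\le2|\zeta|$, and \eqref{eq:Irot} gives the bound.

Part (c) follows from the continuity of the angle, because the rotations in question form a compact set of elliptic matrices.
\end{proof}

\end{document}
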